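# Short proofs of the splitter theorems for graph immersions

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeVos and Malekian proved a splitter theorem for immersions in $k$-edge-connected graphs with $k$ even. We give a short proof whose only outside ingredient is Menger's theorem. It yields a stronger statement: the splitting can be done at any prescribed non-terminal vertex of degree other than $k+1$, without moving the terminals. We also give a short proof of their second splitter theorem, for internally 4-edge-connected graphs.

## 1. Introduction

Graphs are finite, nonempty and loopless, and may have parallel edges. To *split* two edges $e=sx$ and $f=sy$ at $s$ is to replace them by an edge $xy$. The result is denoted $G^{ef}$. If $x=y$, the new loop is discarded; the remark ending Section 3 shows that Theorem A does not depend on this convention. To *completely split* a vertex of even degree is to split all its edges in pairs and then delete it.

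An *immersion* of $H$ in $G$ consists of an injection $\phi:V(H)\to V(G)$ and pairwise edge-disjoint paths, one joining $\phi(u)$ to $\phi(v)$ for each edge $uv$ of $H$. We call these paths *routes* and the vertices $\phi(v)$ *terminals*. We write $G\succeq H$ if an immersion exists, and $G\succ H$ if in addition $G\not\cong H$.

### Known results

The main theorem of DeVos and Malekian is the following.

**Theorem A** ([1, Theorems 1.4 and 2.4]). *Let $k\ge2$ be even, and let $G\succ H$ be $k$-edge-connected graphs. Then a $k$-edge-connected graph $G'\succeq H$ can be obtained from $G$ by one of these operations:*

- *deleting an edge;*
- *splitting two edges at a vertex of degree at least $k+2$;*
- *completely splitting a vertex of degree $k$.*

Ding and Kanno [2] had proved the case in which $k=4$ and both graphs are 4-regular. The corresponding reduction theorem without $H$ is due to Lovász [5].

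For the second theorem, let $\mathcal C$ be the class of 3-edge-connected graphs, on at least two vertices, in which every cut of size 3 has a side consisting of one vertex. To *reduce* a graph is to suppress vertices of degree 2 repeatedly, discarding loops as they arise. Let $Q_3$ be the cube, and let $K_2^3$ consist of two vertices joined by three edges.

**Theorem B** ([1, Theorem 1.6]). *Let $G\succ H$ be graphs in $\mathcal C$, with $(G,H)$ different from $(Q_3,K_4)$ and $(Q_3,K_2^3)$. Then a graph $G'\in\mathcal C$ with $G'\succeq H$ can be obtained from $G$ by either deleting an edge or splitting two edges at a vertex of degree at least 4, and then reducing.*

To my knowledge, the only previous proofs of Theorems A and B are those in [1].

### What is new

The proof of Theorem A in [1] uses twelve lemmas and Frank's strengthening [3] of Mader's splitting theorem [6]. Its main difficulty is that a complete split which follows the routes may destroy the connectivity partway through. The authors then operate elsewhere in the partly split graph and undo the earlier splits. To make this possible they introduce enhanced graphs, special edges, and valid and safe operations.

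We show that one never has to leave the chosen vertex. If splitting $e$ with $f$ keeps the immersion but destroys the connectivity, then *every* split of $e$ at that vertex that keeps the connectivity also keeps the immersion. This exchange argument (Proposition 3) removes all the auxiliary structure, and the theorems of Mader and Frank are not needed. It also gives the following strengthening.

**Theorem C.** *Let $k\ge2$ be even, let $G$ and $H$ be $k$-edge-connected, and fix an immersion of $H$ in $G$. Let $s$ be any non-terminal vertex.*

1. *If $d(s)$ is even, some complete split of $s$ gives a $k$-edge-connected graph that immerses $H$ with the same map $\phi$.*
2. *If $d(s)\ge k+2$, some single split at $s$ gives such a graph.*

For Theorem B, we first ask whether some edge can be deleted without losing $H$. If none can, then any split along a route works. This replaces the analysis of 4- and 5-edge cuts in [1, Lemmas 3.3 and 3.4]. Otherwise we cross an extremal 4-edge cut, as in [1, Lemma 3.2], and a single count replaces the case analysis of how two such cuts cross.

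No result of [1] is used below.

## 2. Preliminaries

Write $V=V(G)$. For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. If $\emptyset\ne X\ne V$, this is a *cut* with *sides* $X$ and $V\setminus X$. Let $m(A,B)$ be the number of edges between disjoint sets $A$ and $B$. Counting edges gives

$$d(X)+d(Y)\ge d(X\cap Y)+d(X\cup Y),\tag{1}$$

$$d(X)+d(Y)=d(X\setminus Y)+d(Y\setminus X)+2m\big(X\cap Y,\,V\setminus(X\cup Y)\big),\tag{2}$$

$$d(A)+d(B)=d(A\cup B)+2m(A,B)\quad\text{for disjoint }A,B.\tag{3}$$

The graph $G/W$ is obtained by identifying $W$ to one vertex and deleting the edges inside $W$.

Every walk contains a path with the same ends, so edge-disjoint walks suffice to give an immersion. We use three immediate facts.

- **(I1)** A cut of $G$ with terminals on both sides is at least as large as the corresponding cut of $H$.
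- **(I2)** An immersion survives deleting an unused edge, splitting two unused edges, or splitting two consecutive edges of a route. Conversely, an immersion in a graph obtained from $G$ by deletions and splits gives one in $G$ with the same map $\phi$.
- **(I3)** If $W$ contains at most one terminal, an immersion in $G$ gives one in $G/W$, and the terminals outside $W$ do not move.

## 3. Proofs of Theorems A and C

Fix an even $k\ge2$, a $k$-edge-connected graph $H$, and the map $\phi$, with image $T$. A graph *carries* $H$ if it has an immersion of $H$ with this map. By (I1), in such a graph every cut of size less than $k$ has a side disjoint from $T$.

For a vertex $s$, call $G$ *$s$-good* if

- $d(X)\ge k$ whenever $\emptyset\ne X\subsetneq V-s$, and
- $d(s)$ is even or at least $k$.

A $k$-edge-connected graph is $s$-good for every $s$. Since $k$ is even,

$$\text{in an $s$-good graph, every cut of odd size has size at least } k+1.\tag{4}$$

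Suppose $G$ is $s$-good and $d(s)\ne k+1$. Splitting $sx$ and $sy$ preserves the condition on $d(s)$. For $X\subseteq V-s$, it lowers $d(X)$ by 2 if $x,y\in X$, and otherwise leaves $d(X)$ unchanged.

For even $d(s)$, our first lemma is the even-$k$ case of Lovász's splitting theorem [5]. The proof is standard uncrossing; compare Jordán [4] and Ok, Richter and Thomassen [7].

**Lemma 1.** *Let $G$ be $s$-good, with $d(s)\ge2$ and $d(s)\ne k+1$. For every edge $e=sx$ there is another edge $g$ at $s$ such that $G^{eg}$ is $s$-good.*

*Proof.* Call $X$ *dangerous* if $x\in X\subsetneq V-s$ and $d(X)\le k+1$. We need an edge $g=sz$, other than $e$, with $z$ in no dangerous set. We may assume that a dangerous set exists.

Let $X$ and $Y$ be dangerous, neither containing the other. The edge $e$ joins $X\cap Y$ to $V\setminus(X\cup Y)$, so (2) gives
$$2k+2\ge d(X)+d(Y)\ge d(X\setminus Y)+d(Y\setminus X)+2\ge2k+2.$$
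Hence $d(X)=d(Y)=k+1$ and $d(X\setminus Y)=k$. By (3), both $d(X\cap Y)$ and $d(X\cup Y)$ are odd. By (1) and (4), both equal $k+1$. Since $d(V-s)=d(s)\ne k+1$, the set $X\cup Y$ is not $V-s$, and so it is dangerous.

Thus the union $U$ of all dangerous sets is dangerous. If every edge at $s$ ended in $U$, we would have $d((V-s)\setminus U)=d(U)-d(s)<k$, which is impossible. Let $g$ be an edge at $s$ that does not end in $U$. ∎

The next lemma reroutes an immersion through one vertex behind a small cut. This idea comes from [1, Lemmas 2.11–2.14], and the parity step is akin to the work of Padberg and Rao on minimum odd cuts [8].

**Lemma 2.** *Let $G$ be $s$-good, with $T\subseteq V-s$. Suppose $W\subseteq V\setminus T$ contains a vertex other than $s$, and $d(W)\le k+1$. If $G/W$ carries $H$, then so does $G$.*

*Proof.* We claim that some $x\in W$ satisfies $d(Y)\ge d(W)$ whenever $x\in Y\subseteq W$.

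If $d(W)\le k$, any $x\in W-s$ will do, because $Y$ separates $x$ from $T$. Suppose that $d(W)=k+1$ and the claim fails. Then $W$ is a union of sets $Y_i$ with $d(Y_i)\le k$. Choose them with $\sum|Y_i|$ minimum. They are disjoint: if $Y_i$ met $Y_j$, then by (2) we could replace $Y_i$ by $Y_i\setminus Y_j$, or $Y_j$ by $Y_j\setminus Y_i$. Each $d(Y_i)$ is even by (4), so $d(W)$ is even by (3). This contradiction proves the claim.

By Menger's theorem there are $d(W)$ edge-disjoint paths from $x$ to $V\setminus W$. Stop each at its first vertex outside $W$. Each edge of $\delta(W)$ is then the last edge of exactly one of these paths. In the routes in $G/W$, replace each edge of $\delta(W)$ by its path. This gives the required edge-disjoint walks in $G$. ∎

We now come to the exchange argument.

**Proposition 3.** *Let $G$ be $s$-good and carry $H$, where $s\notin T$, $d(s)\ge2$ and $d(s)\ne k+1$. Then some split at $s$ gives an $s$-good graph that carries $H$.*

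*Proof.* Choose edges $e=sx$ and $f=sy$ that are consecutive on a route, or any two edges at $s$ if no route meets $s$. Then $G^{ef}$ carries $H$, so we may assume it is not $s$-good. Thus some nonempty $X\subsetneq V-s$ satisfies
$$x,y\in X\qquad\text{and}\qquad d_{G^{ef}}(X)=d_G(X)-2<k.$$
One side $W\in\{X,V\setminus X\}$ is therefore disjoint from $T$. By (I3), both $G/W$ and $G^{ef}/W$ carry $H$.

By Lemma 1 there is an edge $g=sz$ such that $G'=G^{eg}$ is $s$-good. We have $z\notin X$, since otherwise $d_{G'}(X)=d_G(X)-2<k$. In particular $g\ne f$. We check that $G'/W$ carries $H$.

- If $W=V\setminus X$, then $s,z\in W$, so $G'/W=G/W$.
- If $W=X$, let $w$ be the contracted vertex. In $G'/W$, split the new edge $zw$ with $f=ws$ at $w$. This restores $g$ and gives $(G/W)-e-f$, which is $G^{ef}/W$. Now use (I2).

In both cases $W$ contains a vertex other than $s$, and $d_{G'}(W)\le k+1$. By Lemma 2, $G'$ carries $H$. ∎

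**Proof of Theorem C.** For part 1, apply Proposition 3 until $s$ is isolated, and then delete $s$. For part 2, apply it once. The degree of $s$ remains at least $k$, so the resulting $s$-good graph is $k$-edge-connected. ∎

**Proof of Theorem A.** Fix an immersion of $H$ in $G$.

Suppose first that $T=V$. Since $G\not\cong H$, we can delete an unused edge or split two consecutive edges of a route. The result carries $H$, so it is $k$-edge-connected by (I1). In particular, if we split, we did so at a vertex of degree at least $k+2$.

Now suppose $T\ne V$. By Theorem C we may assume that every non-terminal has degree $k+1$. The routes use an even number of edges at a non-terminal, so some edge $e$ is unused. We are done if $G-e$ is $k$-edge-connected. Otherwise, (I1) applied to $G-e$ gives a set $W\subseteq V\setminus T$ with $d_G(W)=k$. Choose $W$ minimal among all such sets. Its vertices have degree $k+1>d(W)$, so some edge $f$ has both ends in $W$.

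Suppose $f$ lies in a cut $\delta(Y)$ of size $k$. Choose the side $Y$ so that it misses some terminal. Then $d(W\cup Y)\ge k$, so $d(W\cap Y)\le k$ by (1). As $W\cap Y$ contains exactly one end of $f$, this contradicts the minimality of $W$.

Hence $G-f$ is $k$-edge-connected. Also $(G-f)/W=G/W$ carries $H$. By Lemma 2, with any $s\in W$, the graph $G-f$ carries $H$. ∎

**Remark on loops.** If $|V(H)|\ge2$, the operation in Theorem A can be chosen to create no loop at all. A loop can arise only when Theorem C splits two parallel edges $e,f$ between $s$ and some $x$. If that is a single split, delete $e$ instead.

If it is part of a complete split with $d(s)=k$, then $G-e-f$ is $s$-good and carries $H$. So $d_G(x)\ge k+2$, and there is an edge $h=xy$ with $y\ne s$. Split $e$ and $h$ at $x$ instead. This creates no loop and keeps $d(s)=k$. Splitting the new edge with $f$ at $s$ would give $G-e-f$, so $G^{eh}$ is $k$-edge-connected and carries $H$.

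## 4. Proof of Theorem B

In this section $H\in\mathcal C$, and terminals are allowed to move. A cut is *cyclic* if each side contains a cycle, where two parallel edges count as a cycle. A graph in $\mathcal C$ has no cyclic cut of size at most 3. If $X$ induces a forest with $c$ components, then

$$d(X)=2c+\sum_{x\in X}\big(d(x)-2\big).\tag{5}$$

**Lemma 4.** *Suppose $K\succeq H$ has minimum degree at least 2 and no cyclic cut of size at most 3. Then reducing $K$ gives a graph in $\mathcal C$ that immerses $H$.*

*Proof.* By (5), $K$ is 2-edge-connected. Suppress a vertex $v$ of degree 2. It is not a terminal, so the immersion survives, and at least two vertices remain. Each cut of the new graph extends to a cut of $K$ of the same size, by placing $v$ with one of its neighbours. Cyclic cuts extend to cyclic cuts. Thus the new graph satisfies the hypotheses again.

When the reduction ends, the minimum degree is at least 3. A cut of size at most 3 has a side $X$ inducing a forest, and (5) gives $d(X)\ge|X|+2$. So $|X|=1$ and $d(X)=3$. ∎

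**Lemma 5.** *Fix an immersion of $H$ in $K$. Every cut of $K$ of size at most 3 has a side $X$ with at most one terminal. For this side, $K-f\succeq H$ for every edge $f$ on a cycle of $K[X]$.*

*Proof.* The first assertion follows from (I1). Deleting $f$ does not disconnect any component of $K[X]$. If $X$ has no terminal, then at most one route visits $X$, and it does so only once. Reroute that visit in $K[X]-f$.

Suppose $X$ has one terminal $t$. At least three routes start at $t$, and all leave $X$. So there are exactly three, each uses one edge of the cut, and no other route meets $X$. The ends in $X$ of the three cut edges lie in one component of $K[X]-f$. A spanning tree of this component has a vertex joined to these ends by three edge-disjoint, possibly trivial, paths. Use that vertex as the terminal in place of $t$. ∎

Two cuts $\delta(X)$ and $\delta(Y)$ *cross* if the four *corners* $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are nonempty. Two corners are *adjacent* if their union is a side of one of the two cuts.

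**Lemma 6.** *Let $G\in\mathcal C$.*

*(a) Each side of a cyclic 4-edge cut induces a 2-edge-connected graph.*

*(b) If two cyclic 4-edge cuts cross, then they share no edge, and exactly two edges join each pair of adjacent corners. In particular $d(C)=4$ for every corner $C$.*

*Proof.* (a) Suppose a side is partitioned into nonempty sets $A,B$ with $m(A,B)\le1$. By (3), $d(A)+d(B)\le6$. Since $G\in\mathcal C$, both $A$ and $B$ are single vertices. Then the side has no cycle, a contradiction.

(b) By (a), each of the four pairs of adjacent corners is joined by at least two edges. These edges already account for the total size $4+4$ of the two cuts. ∎

**Proof of Theorem B.** Call an edge $e$ *spare* if $G-e\succeq H$.

**Case 1: no edge is spare.** Fix an immersion; it uses every edge. Since $G\not\cong H$, some route has an internal vertex $s$. If $s$ is a terminal then $d(s)\ge5$, and otherwise $d(s)$ is even. So $d(s)\ge4$.

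Split the two edges of this route at $s$, obtaining $K\succeq H$. If $K$ had a cyclic cut of size at most 3, Lemma 5 would give an immersion in $K$ with an unused edge. Undoing the split would give a spare edge of $G$. So Lemma 4 applies to $K$, and we are done.

**Case 2: some edge $e$ is spare.** If a spare edge $f$ lies in no cyclic 4-edge cut, then Lemma 4 applies to $G-f$. So assume that every spare edge lies in a cyclic 4-edge cut.

Take such a cut containing $e$, and fix an immersion in $G-e$. By Lemma 5 applied to $G-e$, and Lemma 6(a), the cut has a side $X_0$ with at most one terminal such that every edge of $G[X_0]$ is spare. Choose a minimal $X\subseteq X_0$ for which $\delta(X)$ is a cyclic 4-edge cut. We claim:

> $(*)$ Every edge of $G[X]$ lies in a cyclic 4-edge cut $\delta(Y)$ that crosses $\delta(X)$. Each of the two *parts* $X\cap Y$ and $X\setminus Y$ is either one vertex of degree 4, or two vertices of degree 3 joined by one edge.

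Indeed, the edge is spare, so it lies in a cyclic 4-edge cut $\delta(Y)$. It has one end in each part. By minimality, neither side of $\delta(Y)$ is contained in $X$, so the cuts cross. By Lemma 6(b), exactly four edges leave each part. By minimality again, each part induces a forest. Now (5) gives $(*)$.

*Suppose $X$ contains a vertex $u$ of degree 4.* Then $\{u\}$ is a part in every application of $(*)$, so every edge of $G[X]$ is incident with $u$. The other part thus contains no edge, and is a single vertex $v$ of degree 4. Exactly two edges join $u$ and $v$.

Split one of them at $u$ with an edge leaving $X$, and suppress $u$. The result is $G/X$. It lies in $\mathcal C$ because its cuts are cuts of $G$, and it immerses $H$ by (I3). So we are done.

*Otherwise $X$ consists of four vertices of degree 3.* We show that $(G,H)$ is an excluded pair. Take $Y$ as in $(*)$, with parts $\{x_1,x_2\}$ and $\{x_3,x_4\}$. Apply $(*)$ to the edge $x_1x_2$ to obtain a cut $\delta(Z)$. We may assume its parts are $\{x_2,x_3\}$ and $\{x_4,x_1\}$. Then $G[X]$ is the cycle $x_1x_2x_3x_4$, and each $x_i$ has one further edge $x_iy_i\in\delta(X)$.

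The cuts $\delta(Y)$ and $\delta(Z)$ cross, since the vertices $x_i$ lie in four different corners $C_i$. By Lemma 6(b), neither cut shares an edge with $\delta(X)$, so $y_i\in C_i$. Also $d(C_i)=4$, and hence
$$d(C_i-x_i)=4-2+1=3.$$
As $G\in\mathcal C$, it follows that $C_i=\{x_i,y_i\}$. The second edge between $C_i$ and $C_{i+1}$ must be $y_iy_{i+1}$, with indices modulo 4. Thus $G\cong Q_3$.

Now $H$ is cubic, and it has at most five vertices because $X$ contains at most one terminal. The only 3-edge-connected cubic graphs of this size are $K_2^3$ and $K_4$. Both pairs were excluded. ∎
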